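\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{maincor}[thm]{Main Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\brac}{\langle k\rangle}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tame}{\mathcal{E}^{\mathrm{tame}}}
\newcommand{\thom}{B^{-\theta^*\gamma_d}\brac}

\title{Cobordism Categories with Corners\\ and a Corrugated Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

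\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Genauer's theorem, which identifies the classifying
space of the cobordism category of $\brac$-manifolds, with any tangential
structure, as the infinite loop space of a homotopy colimit of Thom spectra.
The step for which earlier proofs use Phillips's submersion theorem, Gromov's
$h$-principle or an iterated delooping is carried out by substituting one
explicit trigonometric map into a family of manifolds. The argument treats all
$k$ at once and works in each finite codimension. For $k=0$ it reproves the
theorem of Galatius, Madsen, Tillmann and Weiss.
\end{abstract}

\begin{center}
Mathematics Subject Classification 57R90, 55N22, 55P47
\end{center}

\section{Introduction}

Open-closed field theories are functors on categories whose morphisms are
cobordisms with corners. Genauer \cite{Gen} determined the classifying spaces of
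these categories. When corners of codimension up to $k$ are allowed, the answer
is an infinite loop space built from a $k$-dimensional cube of Thom spectra. The
case $k=0$ is the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}.
We prove Genauer's theorem here for all dimensions, all $k$ and all tangential
structures, without assuming the case $k=0$.

The problem has two halves. The easier half replaces the classifying space by a
space of long manifolds in $\R\times Y$, where $Y$ is a Euclidean space with
corners. The harder half compares long manifolds with a loop space. A point of
that loop space amounts to a choice, for each $y\in Y$, of a small piece of
manifold $W_y$ near $(0,y)$, and these pieces have to be assembled into one
manifold. The obvious candidate $\{(t,z):(t,z)\in W_z\}$ fails because $W_z$ may
move too quickly with $z$. We use instead
\[
\{\,p : p\in W_{r(p)}\,\},
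\]
where $r(t,z)$ is close to $z$ but has very small derivative. This is a manifold
by the implicit function theorem. No such $r$ exists along the hyperplane $t=0$,
but we can write one down on a thin neighborhood of a corrugated copy of that
hyperplane. Stretching the neighborhood over all of $\R\times Y$ then gives a
long manifold.

The harder half has been handled in three ways before. In \cite{GMTW} it rests
on Phillips's submersion theorem. Genauer follows that route, and for this
purpose extends Thom transversality, Phillips's theorem and the destabilization
of bundle isomorphisms to manifolds with corners. For $k=0$, Galatius and
Randal-Williams \cite{GRW}, following \cite{Gal}, deloop one coordinate at a
time using grouplike monoids; see also Ayala \cite{Ay} and Schommer-Pries
\cite{SP}. Also for $k=0$, Randal-Williams \cite{RW} proves that the sheaf of
submanifolds is microflexible and applies Gromov's theorem \cite{Gro}. Steimle's
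additivity theorem \cite{St} offers a way to add corners one at a time once the
case $k=0$ is known. The proof below needs none of these results, and it has no
induction on $k$ or on the number of loop coordinates. Its analytic inputs are
the implicit function theorem, Sard's theorem for real functions, and
convolution.

Several of our ideas are borrowed. The closest proof in outline is that of
\cite{RW}, and the comparison of objects with families of their germs goes back
to Gromov and to Segal's scanning. Cutting long manifolds at regular values
comes from \cite{MW,GMTW}, and zooming in on a germ is as in \cite{Gal,GRW}. The
existence of $r$ is a very special case of the holonomic approximation theorem
of Eliashberg and Mishachev \cite{EM}. In one variable it is the classical
mountain path example, for which Massot and Theilli\`ere \cite{MT} give an
explicit solution. Our contribution is to observe that this single example, in a
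closed form valid in all dimensions, does the whole of the harder half.

In \textbf{section 2} we set up families of $\brac$-manifolds, and in
\textbf{section 3} their tangential structures and Thom spectra.
\textbf{Section 4} recalls the cobordism category and states the theorem, which
is proved in \textbf{section 5}. \textbf{Section 6} records a consequence for
the restriction functors. \textbf{Section 7} is an appendix with two routine
lemmas.

\section{$\brac$-manifolds and their families}

Fix $d,k\geq0$ and a codimension $n\geq1$. Put
\[
N=d+n+k,\qquad m=N-1,\qquad Y=\R_+^k\times\R^{m-k},\qquad M=\R\times Y\subset\R^N .
\]
Points of $M$ are written $p=(t,z)$, and $t$ is the cobordism direction. We
write $e_i$ for the unit vector in the $z_i$ direction.

Let $\underline2^k$ be the poset $\{0<1\}^k$. Following Laures \cite{La}, a
\emph{$\brac$-space} is a functor from $\underline2^k$ to spaces, and a
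\emph{$\brac$-map} is a natural transformation. A space $Q$ with a coordinate
$z:Q\to Y$ is a $\brac$-space: its face $Q(a)$ is the locus where $z_i=0$ for
all $i$ with $a_i=0$.

A subset or a map is \emph{collared} if, for each $i\leq k$, it is independent
of $z_i$ near every point with $z_i=0$. The neat $\brac$-submanifolds of
\cite{Gen} are collared submanifolds. A $\brac$-map $g$ is collared if every
$g(a)$ is. In that case we extend $g(a)$ to a neighborhood of its face, making
it independent of the $z_i$ with $a_i=0$. These extensions are compatible as $a$
varies.

For $\eta>0$ choose a smooth function on $\R$ that vanishes on $(-\infty,\eta]$,
has derivative in $[0,1]$, and is within $2\eta$ of the identity on $\R_+$.
Applying it to each of the first $k$ coordinates gives a map
\[
\kappa_\eta:\R^m\longrightarrow Y .
\]
Precomposition with $\kappa_\eta$ makes any map on $Y$ collared.

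Our parameter spaces $X$ are compact polyhedra. A map depending on $x\in X$ and
on some Euclidean variables is called \emph{smooth} if it has derivatives of all
orders in the Euclidean variables and these are jointly continuous. No
differentiability in $x$ is required.

\begin{defn}
Let $O$ be open in $X\times M$, or in $X\times Y\times M$ with coordinates
$(x,y,p)$. A \emph{family} in $O$ is a closed subset $W\subset O$, collared in
$z$, that is locally the zero set of a smooth map $F$ to $\R^n$ with $D_pF$
onto. We call $F$ a \emph{local equation}. The fibers $W_x$ or $W_{x,y}$ are
$(d+k)$-manifolds in $M$, with tangent planes $\tau=\ker D_pF$. The faces of $W$
are defined by the coordinate $z$.
\end{defn}

Equivalently, $W$ is locally a graph over a coordinate plane. So families pull
back along continuous maps of polyhedra, and they glue over finite covers by
subpolyhedra. By a \emph{presheaf} we mean a contravariant functor $\mathcal A$
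from compact polyhedra to sets with this gluing property. Its realization
$|\mathcal A|$ is that of the semi-simplicial set
$q\mapsto\mathcal A(\Delta^q)$. For the presheaf of maps into a space this is
the realized singular complex, which is weakly equivalent to the space.

A \emph{homotopy} is an element over $X\times I$. The vanishing of relative
homotopy groups gives the usual criterion, which we use without comment. A map
$\mathcal A\to\mathcal B$ is a weak equivalence if, for $X$ a simplex, every
element of $\mathcal B(X)$ with a lift over $\partial X$ is homotopic, together
with that lift, to a pair coming from $\mathcal A(X)$.

\section{Tangential structures and $\brac$-spectra}

Let $G(a)$ be the space of $(d+k)$-planes in $\R^N$ that contain $e_i$ whenever
$a_i=0$. Splitting off these $e_i$ identifies the $\brac$-space $G$ with the
Grassmannian $G(d,n)\brac$ of \cite{Gen}. The tangent planes of a family form a
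$\brac$-map $\tau:W\to G$.

\begin{defn}
A \emph{tangential structure} consists of a $\brac$-map $\theta:B\to G$ for each
$n$, with every $\theta(a)$ a Serre fibration, together with $\brac$-maps of the
spaces $B$ covering the inclusions of Grassmannians as $n$ increases. A
\emph{$\theta$-structure} on $W$ is a $\brac$-map $g:W\to B$ with
$\theta g=\tau$. A \emph{$\theta$-family} is a family with a collared
$\theta$-structure.
\end{defn}

Let $\Th(a)$ be the Thom space of $\theta(a)^*\gamma^\perp$. Its points other
than the base point are pairs $(b,v)$ with $b\in B(a)$ and $v\perp\theta(b)$. As
$n$ varies, the $\brac$-spaces $\Th$ form the $\brac$-spectrum $\thom$, in which
$\Th$ has index $N$. Write $\Omega^m_{\brac}\Th$ for the space of based
$\brac$-maps to $\Th$ from the one-point compactification $Y^c$. By definition,
\[
\Omega^{\infty-1}_{\brac}\thom=\operatorname*{colim}_n\,\Omega^{m}_{\brac}\Th .
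\]
Since $(\R_+^k)^c=[0,\infty]^{\wedge k}$, the space $\Omega^m_{\brac}\Th$ is the
$(m-k)$-fold loop space of the total homotopy fiber of the cube $\Th$.

Our deformations move tangent planes, and the structure has to follow them.

\begin{defn}
A \emph{transport} for $\theta$ assigns continuously, to $b\in B(a)$ and a path
$\omega:I\to G(a)$ starting at $\theta(b)$, a point of $B(a)$ over $\omega(1)$.
It must commute with the maps of the cube $B$, and constant paths must act
trivially.
\end{defn}

Suppose that $\theta$ has a transport, and let $(W,g)$ be a $\theta$-family. Let
$\Phi$ be a smooth map into the domain of $W$ that changes only the coordinates
$t$ and $y$, the new values being collared in $z$. Call $\Phi$ \emph{admissible}
if at each point of $\Phi^{-1}W$ the linear maps
\begin{equation}\label{segment}
(1-\lambda)\,(D_pF)\circ\Phi+\lambda\,D_p(F\circ\Phi),\qquad 0\leq\lambda\leq1,
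\end{equation}
are all onto. A change of local equation multiplies all of them by the same
invertible matrix, so their kernels do not depend on $F$.

For admissible $\Phi$, the set $\Phi^{-1}W$ is a family with local equations
$F\circ\Phi$. The kernels of \eqref{segment} form a path from the old tangent
plane to the new one. On the face $a$ this path lies in $G(a)$, since both terms
of \eqref{segment} kill the relevant $e_i$. Transporting $g\circ\Phi$ along it
gives a $\theta$-family, the \emph{pullback} $\Phi^*W$. Wherever the two terms
agree, the new structure is just $g\circ\Phi$. Homotopies are included by taking
$X\times I$ as parameter space.

\begin{lemma}\label{vertical}
Suppose that $\Phi$ only replaces $t$ by a collared smooth function
$\psi(x,t,z)$ with $\partial_t\psi\geq0$. Then $\Phi$ is admissible provided
$D_p(F\circ\Phi)$ is onto at the points of $\Phi^{-1}W$ where
$\partial_t\psi=0$.
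\end{lemma}

\begin{proof}
The map \eqref{segment} is $D_pF$ composed with a triangular matrix of
determinant $1-\lambda+\lambda\,\partial_t\psi$. This is positive unless
$\lambda=1$ and $\partial_t\psi=0$.
\end{proof}

\section{$\brac$-Cobordism Categories and Statement of Main Theorem}

An object of the category $\Cob_n^\theta$ is a real number $c$ and a compact
collared $(d+k-1)$-manifold in $\{c\}\times Y$, with a lift to $B$ of the
tangent planes of the cylinder on it. A non-identity morphism consists of
numbers $c_0<c_1$ and a compact collared $(d+k)$-manifold in $[c_0,c_1]\times Y$
that is a cylinder near both ends, with a $\theta$-structure. Composition is
union. Genauer's category is
\[
\Cob^\theta_{d,\brac}=\operatorname*{colim}_n\,\Cob_n^\theta .
\]

Objects and morphisms are topologized as spaces of embeddings and structures
modulo diffeomorphisms. As in \cite{GMTW}, one takes the colimit over collar
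widths, and the identities form separate components. So $B\Cob_n^\theta$ is the
realization of the semi-simplicial space of strings of non-identity morphisms.
Let $\cN_l$ be the presheaf of maps into the space of strings of length $l$. All
we use about the topology is the standard description of such maps as families.
An element of $\cN_l(X)$ consists of:
\begin{itemize}
\item[i)] continuous functions $c_0<\dots<c_l$ on $X$;
\item[ii)] a family $W$ in $X\times M$, with $z$ bounded on $W$, that is
independent of $t$ near each $t=c_j(x)$ and outside $c_0(x)\leq t\leq c_l(x)$;
\item[iii)] a $\theta$-structure on the part $c_0(x)\leq t\leq c_l(x)$ of $W$.
\end{itemize}
The part in iii) is a bundle of compact $\brac$-manifolds over $X$.

As in \cite{Gen}, compact families in a colimit over $n$ are understood to come
from a finite stage. This is automatic when the maps between the spaces $B$ are
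closed inclusions of Hausdorff spaces. In general the colimits should be read as
telescopes.

\begin{mainthm}\label{main}
For each $n$ there is a zig-zag of weak equivalences between $B\Cob^\theta_n$
and $\Omega^m_{\brac}\Th$, and these zig-zags commute with increasing $n$. Hence
\[
B\Cob^\theta_{d,\brac}\;\simeq\;\Omega^{\infty-1}_{\brac}\thom .
\]
\end{mainthm}

The total homotopy cofiber of a $k$-cube of spectra is the $k$-fold suspension
of its total homotopy fiber. In the notation of \cite{La,Gen}, the total cofiber
is a homotopy colimit over $\underline2^k_*$. So the description of
$\Omega^m_{\brac}\Th$ in section 3 gives the second form of the result.

\begin{maincor}
\[
B\Cob^\theta_{d,\brac}\;\simeq\;\Omega^{\infty-1}
\operatorname*{hocolim}_{\underline2^k_*}\,\thom_* .
\]
\end{maincor}

\section{Proof of Main Theorem}

Replacing $B$ by a space of paths, we may assume that $\theta$ has a transport
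(Lemma \ref{transport}). We compare both sides of the theorem with two
presheaves, one of long manifolds and one of their local pieces.

\begin{defn}
Let $\cD(X)$ be the set of $\theta$-families in $X\times M$ on which $z$ is
bounded.
\end{defn}

\begin{defn}
The \emph{core} of $X\times Y\times M$ is the set where $p=(0,y)$. Let $\cF(X)$
be the set of germs along the core of $\theta$-families $W$ that are also
collared in $y$, and for which
\[
Z=\{(x,y):(0,y)\in W_{x,y}\}
\]
is compact.
\end{defn}

Such a germ is empty near the points of the core outside $Z$. To specify one, it
is enough to give a family near $Z$ that meets the core exactly in $Z$. Regarding
a long manifold as independent of $y$ gives a map $\cD\to\cF$.

\begin{prop}\label{glue}
The map $\cD\to\cF$ is a weak equivalence.
\end{prop}

This is the central step, and we prove it last. There are three things to do:
\begin{itemize}
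\item[1)] show that $B\Cob^\theta_n\simeq|\cD|$, by cutting long manifolds;
\item[2)] show that $|\cF|\simeq\Omega^m_{\brac}\Th$, by zooming in on germs;
\item[3)] prove Proposition \ref{glue}, by corrugating.
\end{itemize}

\medskip\noindent\textbf{1 - Cutting}\medskip

Call $c\in\R$ an \emph{$\epsilon$-wall} of $W_x$ if $W_x$ and its structure are
independent of $t$ for $|t-c|<\epsilon$. Let $\cP_l(X)$ be the set of
$W\in\cD(X)$ with continuous functions $c_0<\dots<c_l$ such that, for some
$\epsilon>0$, every $c_j(x)$ is an $\epsilon$-wall of $W_x$. Omitting walls
makes $\cP_\bullet$ semi-simplicial. Let $P$ be the realization of
$l\mapsto|\cP_l|$.

\begin{prop}\label{restrict}
Restriction to $c_0\leq t\leq c_l$ is a weak equivalence $\cP_l\to\cN_l$. Hence
$P\to B\Cob_n^\theta$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\cN'_l\subset\cN_l$ consist of the elements whose structure is collared and
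independent of $t$ near each $c_j$. The underlying manifolds are always products
near the faces and near the $c_j$. Gradually collapsing thinner collars inside
these product regions preserves faces and tangent planes. Precomposing the
structure with this homotopy moves any element into $\cN'_l$ and keeps $\cN_l'$
inside itself. So $\cN'_l\subset\cN_l$ is a weak equivalence.

Restriction maps $\cP_l$ to $\cN'_l$, and extension by cylinders is a section
$e$. Given an element of $\cP_l(X)$ with $\epsilon$-walls, choose increasing
diffeomorphisms $\phi_x:\R\to(c_0(x)-\epsilon,c_l(x)+\epsilon)$, continuous in
$x$ and equal to the identity within $\epsilon/2$ of $[c_0(x),c_l(x)]$. Pull
back along $t\mapsto(1-s)t+s\phi_x(t)$, using Lemma \ref{vertical}. This
homotopy ends in the image of $e$ and is stationary on that image. So $e$ is a
weak equivalence, and therefore so is restriction.

The last assertion holds because a levelwise weak equivalence of semi-simplicial
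spaces realizes to a weak equivalence \cite[Theorem 2.2]{ERW}.
\end{proof}

\begin{lemma}\label{walls}
Let $W\in\cD(X)$ and $C\in\R$. There is a homotopy from $W$ to some $W'$,
stationary on $t\leq C$, with the following property. For some finite open cover
$\{U_j\}$ of $X$, some distinct numbers $c'_j>C$ and some $\epsilon>0$, the
number $c'_j$ is an $\epsilon$-wall of $W'_x$ for all $x\in U_j$.
\end{lemma}

\begin{proof}
By Sard's theorem, $t:W_x\to\R$ has a regular value above $C$ for every $x$.
Since $W\to X\times\R$ is proper, regularity is an open condition on the pair
consisting of $x$ and the value. So there are a finite open cover $\{U'_j\}$ of
$X$ and open intervals $J_j\subset(C,\infty)$ consisting of regular values over
$U'_j$. Shrink the intervals to make them disjoint, and pick $c'_j\in J_j$.

Choose a smooth nondecreasing $\phi_j:\R\to\R$ that is the identity outside
$J_j$ and is constant near $c'_j$. Choose $\mu_j:X\to[0,1]$, supported in
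$U_j'$, such that the interiors $U_j$ of the sets $\mu_j^{-1}(1)$ cover $X$.
Pull back along
\[
t\longmapsto t+s\sum_j\mu_j(x)\bigl(\phi_j(t)-t\bigr),\qquad 0\leq s\leq1 .
\]
This function is nondecreasing, and its derivative vanishes only at points that
it sends to regular values. So Lemma \ref{vertical} applies. For $s=1$ and
$x\in U_j$ the function is constant near $c'_j$, which makes $c'_j$ a wall.
\end{proof}

\begin{prop}\label{forget}
The map $P\to|\cD|$ that forgets the walls is a weak equivalence.
\end{prop}

\begin{proof}
Represent a relative homotopy class by $\alpha:S^{q-1}\to P$ and
$\beta:D^q\to|\cD|$. The image of $\beta$ lies in a finite subcomplex $X$, whose
simplices glue to an element $W\in\cD(X)$. The map $\alpha$ meets finitely many
cells, so all the walls it uses are less than some number $C-1$. Apply Lemma
\ref{walls} to $W$ and $C$. Choose $\epsilon<1$ so small that the walls used by
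$\alpha$ and the new walls $c'_j$ are all $\epsilon$-walls.

Let $T_l(W)\subset X\times\R^{l+1}$ be the space of tuples
$(x,c_0<\dots<c_l)$ in which the $c_j$ are $\epsilon$-walls of $W_x$. Pulling
$W$ back to singular simplices gives a commutative diagram, natural in $(X,W)$,
in which $\|\cdot\|$ denotes realization in $l$:
\[
\begin{array}{ccccc}
\|T_\bullet(W)\|&\xleftarrow{\ \simeq\ }&\bigl\|\,|\Sing T_\bullet(W)|\,\bigr\|
&\longrightarrow&P\\
\downarrow&&\downarrow&&\downarrow\\
X&\xleftarrow{\ \simeq\ }&|\Sing X|&\longrightarrow&|\cD| .
\end{array}
\]
Each cell met by $\alpha$ is a singular simplex of some $T_l(W)$. Our class
therefore comes from a class of the left vertical map, represented by
$\beta:D^q\to X$ and a lift $\alpha'$ over $S^{q-1}$ that uses only walls below
$C-1$. These remain walls throughout the homotopy from $W$ to $W'$. By
naturality, our class also comes from the same $(\alpha',\beta)$, now regarded
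as a class of $\|T_\bullet(W')\|\to X$.

A partition of unity $\{\lambda_j\}$ subordinate to $\{U_j\}$ gives a section
$\nu(x)=\sum_j\lambda_j(x)[c'_j]$ of this last map. Every $c'_j$ lies above
every wall used by $\alpha'$. Hence $(1-s)\alpha'+s\,\nu\beta$ is a homotopy in
$\|T_\bullet(W')\|$, covering $\beta|_{S^{q-1}}$, from $\alpha'$ to $\nu\beta$.
Since $\nu\beta$ is defined on all of $D^q$, the class is trivial.
\end{proof}

\medskip\noindent\textbf{2 - Zooming}\medskip

Let $\cE(X)$ be the set of based $\brac$-maps $f:X_+\wedge Y^c\to\Th$, so that
$|\cE|\simeq\Omega^m_{\brac}\Th$. Away from the preimage of the base point,
write $f=(b,v)$ and $V=\theta(b)$. Call $f$ \emph{tame} if, near the compact set
$\{v=0\}$, the maps $b$ and $v$ are collared and $(V,v)$ is smooth. By a
standard smoothing argument, the inclusion $\tame\subset\cE$ is a weak
equivalence (Lemma \ref{smooth}).

A tame map defines an element $\ell(f)\in\cF(X)$ with $Z=\{v=0\}$. Its fibers
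are the affine planes
\[
W_{x,y}=(0,y)-v(x,y)+V(x,y),
\]
each with the constant structure $b(x,y)$.

\begin{prop}\label{zoom}
The map $\ell:\tame\to\cF$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $(W,g)\in\cF(X)$ be equal to $\ell(f)$ over $\partial X$. For $(x,y)$ near
$Z$ there is a unique point $w=w(x,y)$ of $W_{x,y}$ nearest to $(0,y)$, and $w$
is smooth by the implicit function theorem. For $0<s\leq1$ put
\[
W^s_{x,y}=\{p: w+s(p-w)\in W_{x,y}\},\qquad g^s(p)=g\bigl(w+s(p-w)\bigr).
\]
Let $W^0_{x,y}$ be the affine tangent plane at $w$, with constant structure
$g(w)$. A local equation, valid for all $0\leq s\leq1$, is
\[
\int_0^1D_pF\bigl(w+\lambda s(p-w)\bigr)(p-w)\,d\lambda=0 .
\]
The tangent plane of $W^s$ at $p$ is that of $W$ at $w+s(p-w)$, so $g^s$ lifts
it.

Near a point of $Z$ with $y_i=0$ we have $w_i=y_i$, and the other coordinates of
$w$ are independent of $y_i$. So $W^s$ and $g^s$ are collared in $y$ and $z$. On
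the face $a$ we use the extension of $g(a)$ from section 2. Since $w$ is the
nearest point, $W^s$ meets the core exactly in $Z$. We have thus defined a
homotopy in $\cF$. It is stationary over $\partial X$, and it ends at the family
of affine planes given near $Z$ by
\[
b=g(w),\qquad v=(0,y)-w .
\]

It remains to extend $(b,v)$ to a map into $\Th$. Choose a compact neighborhood
$K$ of $Z$ on which $(b,v)$ is defined and agrees with $f$ over $\partial X$.
Choose $\epsilon>0$ such that $|v|>\epsilon$ on the frontier of $K$, and such
that $f$ takes no value of length $\leq\epsilon$ outside $K$. Let
$\chi:\Th\to\Th$ stretch vectors radially, fixing those of length
$\leq\epsilon/2$ and sending those of length $\geq\epsilon$ to the base point.
Then $\chi(b,v)$, extended by the base point outside $K$, is a tame map with
image $W^0$ under $\ell$. Over $\partial X$ it equals $\chi f$. A radial
homotopy joins $f$ to $\chi f$ without changing anything near $Z$.
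\end{proof}

Once Proposition \ref{glue} is known, we have weak equivalences
\begin{equation}\label{zigzag}
B\Cob_n^\theta\longleftarrow P\longrightarrow|\cD|\longrightarrow|\cF|
\overset{\ell}{\longleftarrow}|\tame|\longrightarrow\Omega^m_{\brac}\Th .
\end{equation}
None of these maps involves the transport or any other choice. Increasing $n$
replaces $Y$ by $Y\times\R$. It sends $W_x$ to $W_x\times0$, sends $W_{x,y}$ to
the family $W_{x,(y,y')}=W_{x,y}\times0$, and sends $v(x,y)$ to its suspension
$(v(x,y),y')$. These operations commute with all the maps in \eqref{zigzag}, so
the Main Theorem follows.

\medskip\noindent\textbf{3 - Corrugating}\medskip

\begin{lemma}\label{corrugation}
For every $\epsilon>0$ there are $0<\delta\leq\epsilon$ and smooth collared maps
$h:Y\to\R$ and $r:M\to Y$ with the following properties on the strip
$S=\{(t,z):|t-h(z)|<\delta\}$:
\[
|h|<\epsilon,\qquad|r(t,z)-z|<\epsilon,\qquad\|Dr\|<\epsilon,
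\]
and $r_i=0$ near the face $z_i=0$ for each $i\leq k$.
\end{lemma}

\begin{proof}
First work on $\R\times\R^m$ and ignore the corners. For $0<\eta<1/4$ put
\[
\varphi_i=\eta^{-2i}z_i,\qquad t_0=t,\qquad t_i=t_{i-1}-\eta^i\sin\varphi_i
\qquad(1\leq i\leq m),
\]
and define
\[
h=\sum_{i=1}^m\eta^i\sin\varphi_i,\qquad
r_i=z_i+\eta^i(t_{i-1}+t_i)\cos\varphi_i,\qquad\delta=\eta^{m+1}.
\]
Then $|h|\leq2\eta$ and $t_m=t-h$. On the strip we therefore have
$|t_i|\leq\eta^{i+1}+\dots+\eta^{m+1}\leq2\eta^{i+1}$ for $0\leq i\leq m$, and
so $|r_i-z_i|\leq4\eta^2<\eta$. The function $r_i$ does not depend on $z_j$ for
$j>i$. Its remaining derivatives are
\begin{align*}
\partial r_i/\partial t&=2\eta^i\cos\varphi_i,\\
\partial r_i/\partial z_j&=-2\eta^{i-j}\cos\varphi_i\cos\varphi_j\qquad(j<i),\\
\partial r_i/\partial z_i&=1-\cos^2\varphi_i
-\eta^{-i}(2t_i+\eta^i\sin\varphi_i)\sin\varphi_i
=-2\eta^{-i}t_i\sin\varphi_i .
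\end{align*}
Each has absolute value at most $4\eta$ on the strip.

To account for the corners, replace $h$ by $h(\kappa_\eta z)$ and $r$ by
$\kappa_\eta r(t,\kappa_\eta z)$. The new maps are collared. If $i\leq k$ and
$z_i\leq\eta$, the $i$th coordinate of $r(t,\kappa_\eta z)$ is less than $\eta$
on the strip, so the new $r_i$ vanishes there. The map $\kappa_\eta$ is
$1$-Lipschitz and moves points of $Y$ by $O(\eta)$. Hence $|h|$, $|r-z|$ and
$\|Dr\|$ are still $O(\eta)$, with constants depending only on $m$. Take $\eta$
small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Take an element of $\cF(X)$ with a lift to $\cD(\partial X)$. By compactness,
for some $\rho>0$ it is represented by a $\theta$-family $W$ in the tube
$|p-(0,y)|<4\rho$ that is empty for large $y$ and agrees over $\partial X$ with
the given lift. The part of $W$ with $|p-(0,y)|\leq3\rho$ is compact, and $D_pF$
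is onto there. So there is $0<\epsilon\leq\rho$ such that on this part
\begin{equation}\label{open}
D_pF+D_yF\circ L\ \text{ is onto for every linear }L:\R^N\to\R^m
\text{ with }\|L\|\leq\epsilon .
\end{equation}
Take $h$, $r$, $\delta$ and $S$ from Lemma \ref{corrugation} for this
$\epsilon$. We deform $W$ in two stages.

First we move onto the strip. Let
\[
H_s(t,z)=\bigl((1-s)t+s(h(z)+\delta\tanh t),\ z\bigr),\qquad0\leq s\leq1 .
\]
These maps send the core into the tube, and they are admissible by Lemma
\ref{vertical}. So $H_s^*W$ is a homotopy in $\cF$ from $W$ to $H_1^*W$. Over
$\partial X$ the same formula gives a homotopy in $\cD$. Note that $H_1$ is a
diffeomorphism from $M$ onto $S$.

Next we remove the dependence on $y$. For $p=(t,z)\in S$ and $|z-y|<\rho$, let
\[
R_s(x,y,p)=\bigl(x,\ (1-s)y+s\,r(p),\ p\bigr),\qquad0\leq s\leq1 .
\]
Since $|t|<2\epsilon$ and $|r(p)-z|<\epsilon$, this lands in the tube of radius
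$3\rho$. For $R_s$, the maps \eqref{segment} are
$D_pF+\lambda s\,D_yF\circ Dr$, so $R_s$ is admissible by \eqref{open}. Where
$y_i$ and $z_i$ are near $0$ we have $r_i=0$, so $R_s^*W$ is collared in $y$
there. Thus $H_1^*R_s^*W$ is a homotopy in $\cF$ starting at $H_1^*W$. It is
stationary over $\partial X$, because there $W$ and its structure are
independent of $y$.

Finally, $R_1$ does not involve $y$. So $R_1^*W$ is the $\theta$-family
\[
\{(x,p)\in X\times S:\ p\in W_{x,r(p)}\},
\]
on which $z$ is bounded because $W$ is empty for large $y$. Its pullback along
$H_1:M\to S$ is an element of $\cD(X)$. This element maps to the end of our
homotopy in $\cF(X)$, and it extends the end of our homotopy in
$\cD(\partial X)$. This proves the proposition, and with it the Main Theorem.
\end{proof}

\section{Applications}

For $k=0$ the Main Theorem is the theorem of \cite{GMTW}, together with its
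version in finite codimension \cite{Ay,GRW,RW}. For $k\geq1$, the naturality of
\eqref{zigzag} also recovers Genauer's fiber sequence \cite{Gen,St}. Write
$\partial_k\theta$ and $\overline\partial_k\theta$ for the restrictions of
$\theta$ to the subcubes $a_k=0$ and $a_k=1$.

\begin{cor}
Passing to the face $z_k=0$ induces a map
\[
B\Cob^\theta_{d,\brac}\longrightarrow
B\Cob^{\partial_k\theta}_{d,\langle k-1\rangle}
\]
whose homotopy fiber over the empty manifold is weakly equivalent to
$B\Cob^{\overline\partial_k\theta}_{d+1,\langle k-1\rangle}$.
\end{cor}

\begin{proof}
Every map in \eqref{zigzag} commutes with restriction to $y_k=z_k=0$. On
$\Omega^m_{\brac}\Th$ this restriction is a fibration. Its fiber consists of the
$\brac$-maps that send the face $y_k=0$ to the base point. These are the based
$\langle k-1\rangle$-maps from $(\R_+^{k-1}\times\R^{m-k+1})^c$ to the subcube
$a_k=1$ of $\Th$. Apply the Main Theorem to $\overline\partial_k\theta$.
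\end{proof}

\section{Appendix}

\noindent\textbf{A - Transports}\medskip

The construction below is Hurewicz's device for making a lifting function
regular \cite{Hu}.

\begin{lemma}\label{transport}
There is a map of tangential structures $\theta\to\theta'$, compatible with
increasing $n$, such that $\theta'$ has a transport and the induced maps on
$B\Cob_n^\theta$ and on $\Omega^m_{\brac}\Th$ are weak equivalences.
\end{lemma}

\begin{proof}
Let $B'(a)$ be the space of pairs consisting of $b\in B(a)$ and a Moore path in
$G(a)$ starting at $\theta(b)$. Let $\theta'$ take the end point of the path.
Fix a metric on $G(1,\dots,1)$. To transport along $\omega$, append $\omega$ to
the Moore path, giving it a duration equal to the diameter of its image. This is
a transport, and it also shows that each $\theta'(a)$ is a fibration.

The paths of duration zero form a copy of $B(a)$, which is a deformation retract
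of $B'(a)$. So the Thom spaces are homotopy equivalent for each $a$, and hence
the total homotopy fibers are weakly equivalent.

For the categories, it suffices to show that $\cN_l^\theta\to\cN_l^{\theta'}$ is
a weak equivalence. Consider an element of $\cN_l^{\theta'}$ over a simplex $X$
whose structure lies in $B$ over $\partial X$. The underlying bundle of compact
$\brac$-manifolds is trivial. So its total space has a cell structure in which
the faces and the part over $\partial X$ are subcomplexes.

We deform the structure into $B$, over $G$ and relative to $\partial X$, one
cell at a time. Each cell lies in a smallest face $a$. The deformation already
given on its boundary extends over the cell, because $B(a)\to B'(a)$ is a weak
equivalence of Serre fibrations over $G(a)$. On the larger faces containing the
cell, compose with the maps of the cube $B'$.
\end{proof}

\noindent\textbf{B - Smoothing}

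\begin{lemma}\label{smooth}
If $\theta$ has a transport, the inclusion $\tame\subset\cE$ is a weak
equivalence.
\end{lemma}

\begin{proof}
Let $f\in\cE(X)$ be tame over $\partial X$. The maps
$y\mapsto(1-s)y+s\kappa_1(y)$ are proper and preserve faces, and precomposing
with them preserves tameness. So we may assume that $f=(b,v)$ is collared.

Identify a plane with its orthogonal projection matrix, so that $u=(V,v)$ takes
values in a vector space. Extend $u$ across the faces of $Y$ using the collars.
Near the compact set $\{|v|\leq2\}$, let $u'$ be the convolution of $u$ in $y$
with a smooth bump function of integral one and small support. Let $\mu$ be a
continuous function of $|v|$ with values in $[0,1]$, equal to $1$ for
$|v|\leq1$ and to $0$ for $|v|\geq2$. Put
\[
(\Pi_s,v'_s)=u+s\mu\,(u'-u),\qquad0\leq s\leq1 .
\]
Let $V_s$ be the sum of the eigenspaces of $\Pi_s$ with eigenvalue greater than
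$1/2$, and let $v_s$ be the projection of $v_s'$ to $V_s^\perp$.

If the support of the bump function is small enough, then $(V_s,v_s)$ is
collared and uniformly close to $(V,v)$. Moreover $e_i\in V_s$ near the face
$y_i=0$, since the condition $\Pi e_i=e_i$ is preserved by averaging. The zeros
of $v_s$ stay as close as we like to those of $v$. Hence $(V_s,v_s)$ is smooth
near its zeros when $s=1$, and also for all $s$ over $\partial X$. Transport $b$
along the path from $V$ to $V_s$. This changes nothing where $|v|\geq2$, so it
gives a homotopy in $\cE$. The homotopy is tame over $\partial X$ and ends at a
tame map.
\end{proof}

\end{document}
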